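\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\NSW}{NSW}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\Hide}{Hide}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CapNSW}{\textup{\textsc{Capacitated NSW}}}
\newcommand{\WNSW}{\textup{\textsc{Weighted NSW}}}

\title{Submodular Nash Welfare Is Harder Than Utilitarian Welfare\\
Under Weights or Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well \emph{Nash social welfare} can be approximated when agents have monotone submodular valuations accessed by value queries. For utilitarian welfare the best possible factor is $\frac{e}{e-1}\approx1.582$, even with agent weights and capacities. The same number has been the best known lower bound for Nash welfare, leaving open whether the two objectives are equally hard.

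We show that they are not. Polynomially many value queries cannot give (a) a $1.587$-approximation for \emph{weighted} Nash welfare, or (b) an $(\frac{e}{e-1}+10^{-7})$-approximation for unweighted Nash welfare under \emph{capacity constraints}. Both bounds are unconditional. The first also holds for polynomial-time algorithms on valuations given by circuits, unless $\mathsf{NP}=\mathsf{RP}$. In the other direction, we show that (c) polynomially many value queries suffice for a $\sqrt e\approx1.649$-approximation of unweighted Nash welfare, with or without capacities. The previous factors were $6+\eps$ and $3.56+\eps$, respectively. Unlike the earlier algorithms, ours takes exponential time. It locates the value-query threshold of both unweighted problems to within $4.3\%$.
\end{abstract}

\section{Introduction}

Two standard measures of an allocation of indivisible items are its \emph{utilitarian welfare}, the sum of the agents' utilities, and its \emph{Nash social welfare}, their geometric mean. The second is favored when fairness matters~\cite{CKM}. It is natural to ask whether this choice has a cost in approximability.

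For submodular valuations, utilitarian welfare is completely understood. The factor $\frac{e}{e-1}$ can be approached in polynomial time~\cite{V08}, and it cannot be beaten with polynomially many value queries~\cite{MSV}. For Nash welfare, the factor has fallen from $380$~\cite{LV} to $4+\eps$~\cite{GHL} and then to $3.56+\eps$~\cite{BFH}. The lower bound has stayed at $\frac{e}{e-1}$~\cite{GKK}, and it comes from the hard instances for utilitarian welfare~\cite{KLM}. When the number of agents is constant, this bound is tight~\cite{GKK}. One might therefore expect $\frac{e}{e-1}$ to be the answer in general.

We show that this expectation fails in two well-studied models:
\begin{itemize}
\item \emph{Weights}: agents have different entitlements, and the objective is the weighted geometric mean~\cite{FL,FHLZ,BFH}.
\item \emph{Capacities}: agents have equal weights, but each can receive only a limited number of items. Gokhale, Sagar, Vaish, Viswanathan, and Yadav~\cite{GSV} gave a $(6+\eps)$-approximation for this problem and asked for the tight bound.
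\end{itemize}
Neither feature changes the threshold for utilitarian welfare.

\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
& Utilitarian & \multicolumn{3}{c}{Nash}\\
\cmidrule(l){3-5}
& Threshold & Lower bound & Poly.\ queries & Poly.\ time\\
\midrule
No weights, no capacities & $\frac{e}{e-1}$ & $\frac{e}{e-1}$ \cite{GKK,MSV} & $\boldsymbol{\sqrt e}$ (Thm.~\ref{thm:alg}) & $3.56+\eps$ \cite{BFH}\\[3pt]
Capacities & $\frac{e}{e-1}$ & $\boldsymbol{\frac{e}{e-1}+10^{-7}}$ (Thm.~\ref{thm:cap}) & $\boldsymbol{\sqrt e}$ (Thm.~\ref{thm:alg}) & $6+\eps$ \cite{GSV}\\[3pt]
Weights & $\frac{e}{e-1}$ & $\boldsymbol{1.587}$ (Thm.~\ref{thm:weighted}) & $3.56+\eps$ \cite{BFH} & $3.56+\eps$ \cite{BFH}\\
\bottomrule
\end{tabular}
\caption{Approximation factors for monotone submodular valuations with value queries. New results are in bold.}
\label{tab:summary}
\end{table}

\subsection*{Our Contributions}

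Table~\ref{tab:summary} summarizes the results.
\begin{itemize}
\item \emph{Hardness with weights}: Any $1.587$-approximation for weighted Nash welfare on $m$ items needs $2^{\Omega(\sqrt m)}$ value queries (Theorem~\ref{thm:weighted}). For valuations given by circuits, a polynomial-time $1.587$-approximation would imply $\mathsf{NP}=\mathsf{RP}$ (Corollary~\ref{cor:np}). To our knowledge, these are the first lower bounds above $\frac{e}{e-1}$ for submodular Nash welfare that apply to arbitrary algorithms.

\item \emph{Hardness with capacities}: With equal weights and capacities, the factor $\frac{e}{e-1}+10^{-7}$ needs $2^{\Omega(m^{1/3})}$ value queries (Theorem~\ref{thm:cap}). Thus the previously known lower bound for the problem of~\cite{GSV} is not tight.

\item \emph{A nearly matching query bound}: With equal weights and arbitrary capacities, a $\sqrt e$-approximation can be found with polynomially many value queries (Theorem~\ref{thm:alg}). The computation between queries is exponential, so this does not improve the polynomial-time factors. It does show that hardness beyond $\sqrt e$ cannot come from a query lower bound.
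\end{itemize}
Our lower bounds do not cover the case with neither weights nor capacities. There the query threshold lies in $[\frac{e}{e-1},\sqrt e]$, and we do not determine it.

\subsection*{Related Work}

\paragraph{Submodular Nash welfare.}
Feng, Hu, Li, and Zhang~\cite{FHLZ} gave the first constant factor for arbitrary weights. The work closest to ours is that of Bei, Feng, Hu, Li, and Zhang~\cite{BFH}. Besides their $(3.56+\eps)$-approximation, they show that the configuration LP for the weighted problem has integrality gap at least $2^{\ln2}\approx1.617$. We borrow two ideas from their gap instances: large items that satisfy only some of the agents, and agents of tiny weight that ration the small items. An integrality gap limits a single relaxation. Our new ingredient, an agent whose valuation hides a planted solution at two nested levels, converts part of that gap into a lower bound for all algorithms.

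\paragraph{Other valuation classes.}
For additive valuations, the factor $e^{1/e}+\eps$ is known with and without weights~\cite{BKV,FL}. Viswanathan recently improved on $e^{1/e}$~\cite{Vi2} and proved hardness of about $1.076$ from Unique Games~\cite{Vi1}. For subadditive valuations, see~\cite{DLRV} for equal weights and~\cite{CFH} for arbitrary weights.

\paragraph{Value-query lower bounds.}
Hiding a planted set in a submodular function goes back to Nemhauser and Wolsey~\cite{NW78}. Our one-level gadget is a closed-form version of the construction of Mirrokni, Schapira, and Vondr\'ak~\cite{MSV}. The use of list decoding to pass from query hardness to computational hardness is due to Dobzinski and Vondr\'ak~\cite{DV}.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$, $z^+=\max\{z,0\}$, $S+j=S\cup\{j\}$, and $S-j=S\setminus\{j\}$. The symbol $\avg$ denotes an arithmetic mean.

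\paragraph{Problem instance.}
There is a set $N$ of $n$ agents and a set $M$ of $m$ items. Agent $i$ has a monotone submodular valuation $v_i:2^M\to\mathbb Q_{\ge0}$ with $v_i(\emptyset)=0$, a weight $\eta_i>0$, and an integer capacity $c_i\ge1$. An \emph{allocation} $A$ consists of disjoint bundles $A_i\subseteq M$ with $|A_i|\le c_i$. Items may be left unallocated.

\paragraph{Nash social welfare.}
The Nash social welfare of $A$ is
\[
\NSW(A)=\Big(\prod_{i\in N}v_i(A_i)^{\eta_i}\Big)^{1/\sum_i\eta_i}.
\]
Its maximum is denoted by $\OPT$, and we assume $\OPT>0$. In \CapNSW{}, all weights are equal and the capacities are arbitrary. In \WNSW{}, the weights are arbitrary and every capacity is $m$.

\paragraph{Query model.}
A value query specifies $i$ and $S$ and returns $v_i(S)$. A possibly randomized algorithm is an \emph{$\alpha$-approximation} if its output satisfies $\E[\NSW(A)]\ge\OPT/\alpha$ on every instance. Running time is unrestricted unless stated otherwise.

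\paragraph{Rounding with capacities.}
For $y\in[0,1]^M$, let $\mathcal S(y)$ be the random set that contains each item $j$ independently with probability $y_j$. The following lemma combines standard tools.

\begin{lemma}[Dependent rounding]\label{lem:round}
Let $x\in[0,1]^{N\times M}$ satisfy $\sum_ix_{ij}\le1$ for all $j$. There are random disjoint sets $(S_i)_{i\in N}$ with $|S_i|\le\lceil\sum_jx_{ij}\rceil$ such that, for every $i$:
\begin{enumerate}
\item[(a)] $\E f(S_i)\ge\E f(\mathcal S(x_i))$ for every submodular $f$.
\item[(b)] Let $f\ge0$ be monotone and submodular with marginals at most $\theta$. Let $Y$ contain each item independently with probability $t$, independently of $S_i$. If $u=\E f(\mathcal S(tx_i))>0$, then
$\Pr[f(S_i\cap Y)\le(1-s)u]\le\theta/(s^2u)$ for all $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the bipartite rounding of Gandhi et al.~\cite{GKPS}, which rounds every vertex degree to its floor or ceiling. Each of its steps is a mean-zero alternating change along a path or cycle. It therefore changes $x_i$ in at most one coordinate, or in two coordinates by opposite amounts. The map $y\mapsto\E f(\mathcal S(y))$ is convex in these directions~\cite{CCPV}, which proves (a).

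For (b), the function $z\mapsto-((u-z)^+)^2$ is concave and nondecreasing. Hence $S\mapsto-\E_Y((u-f(S\cap Y))^+)^2$ is submodular. Put $S=\mathcal S(tx_i)$. By (a), the Efron--Stein inequality, and submodularity,
\[
\E\big((u-f(S_i\cap Y))^+\big)^2\le\operatorname{Var}f(S)\le\E\sum_{j\in S}\big(f(S)-f(S-j)\big)^2\le\theta u.
\]
Markov's inequality finishes the proof.
\end{proof}

Continuous greedy~\cite{V08,CCPV} followed by part (a) gives the $(\frac{e}{e-1}+\eps)$-approximation for utilitarian welfare with capacities. Weights in that objective can be absorbed into the valuations.

\section{A Query-Efficient Approximation Algorithm}\label{sec:alg}

This section proves the following result.

\begin{theorem}\label{thm:alg}
There is a randomized $\sqrt e$-approximation algorithm for \CapNSW{} that makes $\mathrm{poly}(n,m)$ value queries.
\end{theorem}

\paragraph{Limitations of natural approaches.}
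For a constant number of agents, one can guess the few most valuable items of every optimal bundle and allocate the rest fractionally. With $n$ agents there are exponentially many guesses, and each calls for new queries. The configuration LP avoids guessing, but the known algorithms lose once in solving it and again in rounding it~\cite{FHLZ,BFH}.

We instead keep a distribution over complete descriptions of an optimal solution, as in the halving algorithm of Littlestone~\cite{L88}. The valuable items are allocated according to one sample from this distribution. The remaining items are allocated according to its marginals. In each round, either this allocation is good or a few queries refute a noticeable part of the distribution.

Fix a sufficiently small constant $\gamma>0$ and put $\xi=\gamma^2/(4m)$. In this section, $O(\cdot)$ hides only constants independent of $\gamma$.

\paragraph{Candidates.}
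A \emph{candidate} $C=(O,\phi)$ consists of an allocation $O$ and a number $\phi_j$ for each allocated item. Write $a_i=\max_{j\in O_i}v_i(\{j\})$ and $\phi(Z)=\sum_{j\in Z}\phi_j$. For $j\in O_i$, the number $\phi_j$ must be an integer multiple of $\gamma a_i/m$ in $[0,a_i]$. We also require $V_i:=\phi(O_i)>0$. The \emph{value} of $C$ is $\mathrm{val}(C)=(\prod_iV_i)^{1/n}$.

There are at most $N_0=((n+1)(m/\gamma+1))^m$ candidates. Each has value at most $m\cdot\OPT$, because $V_i\le ma_i\le m\,v_i(O_i)$. A candidate is \emph{valid} if $v_i(Z)\ge\phi(Z)$ for all $i$ and all $Z\subseteq O_i$.

\paragraph{Heads and tails.}
Fix an integer $K\ge1$, and sort $O_i$ by decreasing $\phi$, breaking ties by index. The first item is the \emph{leader}. The first $\min\{K,|O_i|\}$ items form the \emph{head} $T_i$, and the rest form the \emph{tail} $R_i$. Let $\phi_i^{(K)}$ be the $K$th largest number, or $0$ if $|O_i|<K$. The candidate is \emph{$K$-admissible} if
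\begin{equation}\label{eq:adm}
\avg_i\frac{K\phi_i^{(K)}}{V_i}\le\gamma^{10},
\qquad\text{and}\qquad
v_i(Z)\ge\phi(Z)\ \text{ for all $i$ and $Z\subseteq T_i$.}
\end{equation}
Querying all sets of size at most $K$ determines all $K$-admissible candidates.

\begin{lemma}[A good candidate exists]\label{lem:cand}
For some $K\le K_0:=\lceil\exp(\gamma^{-10})\rceil$, there is a valid $K$-admissible candidate of value at least $(1-\gamma)\OPT$.
\end{lemma}

\begin{proof}
Let $O$ be optimal, and order each bundle arbitrarily. Let $\phi_j$ be the marginal value of $j$ given its predecessors, rounded down to the grid. Submodularity gives validity. The rounding loses at most $\gamma a_i\le\gamma v_i(O_i)$ for agent $i$. Finally, $\sum_{K\ge1}\avg_i\phi_i^{(K)}/V_i=1$, whereas $\sum_{K\le K_0}\gamma^{10}/K>1$. So some $K\le K_0$ satisfies~\eqref{eq:adm}.
\end{proof}

\paragraph{Capped valuations.}
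Fix an agent and omit her index. For $\theta\ge0$ and $T,S\subseteq M$, define
\[
f_\theta(T,S)=\min_{Z\subseteq S}\big\{v(T\cup Z)+\theta|S\setminus Z|\big\},
\qquad
f_\theta(j\mid T,S)=f_\theta(T,S+j)-f_\theta(T,S).
\]
This is the usual convolution with a modular function; a similar proxy appears in~\cite{BFH}. As a function on two disjoint copies of $M$, it is monotone and submodular. (For submodularity, take the union and intersection of two minimizers.) It satisfies
\[
v(T)\le f_\theta(T,S)\le v(T\cup S),\qquad f_\theta(j\mid T,S)\le\theta.
\]
Submodular function minimization evaluates it with $\mathrm{poly}(m)$ queries~\cite{Sch}.

Put $\phi^\theta(R)=\sum_{j\in R}\min\{\phi_j,\theta\}$. If a valid candidate gives this agent head $T'$ and tail $R'$, then $f_\theta(T',R')\ge\phi(T')+\phi^\theta(R')$ and $f_\theta(\emptyset,R')\ge\phi^\theta(R')$. By monotonicity and submodularity, for all $T$ and $S$,
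\begin{align}
\sum_{j\in R'}f_\theta(j\mid T,S)&\ge\phi(T')+\phi^\theta(R')-f_\theta(T\cup T',S),\label{eq:test1}\\
\sum_{j\in R'}f_\theta(j\mid\emptyset,S)&\ge\phi^\theta(R')-f_\theta(\emptyset,S).\label{eq:test2}
\end{align}
The algorithm uses these inequalities as tests.

\paragraph{Choice of caps.}
Let $\mu$ be a distribution over candidates, and continue to fix an agent. Set $\rho(C)=\phi(R)$ if $K\phi^{(K)}\le\gamma^5V$ and $\phi(R)\ge\gamma V$. Otherwise set $\rho(C)=0$. Choose $\Lambda\ge0$ with $\Pr_\mu[\rho>\Lambda]\le\gamma\le\Pr_\mu[\rho\ge\Lambda]$, and define
\[
\theta^*=\gamma^4\Lambda/K,\qquad \widetilde V(C)=\phi(T)+\min\{\rho,\Lambda\}.
\]
When $\rho>0$, each tail item has $\phi_j\le\gamma^4\rho/K$. Scaling these numbers by $\min\{1,\Lambda/\rho\}$ shows that
\begin{equation}\label{eq:capmass}
\phi^{\theta^*}(R)\ge\min\{\rho,\Lambda\}.
\end{equation}
Let $\Theta$ contain $\theta^*$ and all numbers $\tau V$, where $\tau\in(1/m,1]$ is a power of two and $V$ is this agent's value in some candidate. Because of the grid, $|\Theta|$ is polynomial in $m$.

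\paragraph{The algorithm.}
Put $\beta=\gamma^{-1}\ln N_0$ and $\Gamma=\ln N_0+\beta\ln(2m)$. For each $K\le K_0$, start with the list of all $K$-admissible candidates. Run the following round $\lceil\Gamma/(\gamma\xi)\rceil$ times, stopping early if the list becomes empty.
\begin{enumerate}
\item \emph{Weight.} Let $\mu$ be the distribution on the list proportional to $\mathrm{val}(C)^\beta$. Put $x_{ij}=\Pr_\mu[j\in R_i]$.
\item \emph{Allocate.} Independently draw $C\sim\mu$, sets $(S_i)$ from Lemma~\ref{lem:round}, and a set $Y$ containing each item with probability $\gamma$. Give each agent $i$ her leader in $C$ and the items of $T_i\setminus Y$. Then give her the items of $S_i$ that are still unallocated. Call the result $A$.
\item \emph{Test.} For each agent $i$, draw $t$ uniformly from $[0,1]$ and draw $S=\mathcal S(tx_i)$. Delete every candidate that violates~\eqref{eq:test1} or~\eqref{eq:test2} for this agent and this $S$, for some $\theta\in\Theta_i$ and some $T$ with $|T|\le K$.
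\end{enumerate}
Return the best allocation found.

The allocation respects the capacities, since $|T_i|\le\min\{K,c_i\}$ and $|S_i|\le(c_i-K)^+$. Step~3 needs only the numbers $f_\theta(T,S)$ and $f_\theta(T,S+j)$ for $|T|\le2K$. Since $K$ is bounded by a constant, the total number of queries is polynomial.

\paragraph{Quiet rounds.}
Call a round \emph{quiet} if, given $\mu$, the expected $\mu$-mass deleted in Step~3 is at most $\xi$. We now analyze a quiet round. For a fixed agent, let $\xi(t)$ be the probability that $C'\sim\mu$ fails her tests for an independent set $\mathcal S(tx_i)$. Then $\int_0^1\xi(t)\,dt\le\xi$.

For $\theta\in\Theta$, put $u_T(t)=\E f_\theta(T,\mathcal S(tx_i))$. Differentiating this polynomial gives
\begin{equation}\label{eq:deriv}
u_T'(t)\ge\E_{C'\sim\mu}\,\E_{S=\mathcal S(tx_i)}\sum_{j\in R'}f_\theta(j\mid T,S).
\end{equation}

The main step is to compare $u_T(1)$ with $\widetilde V$ when $T$ is the head of a random candidate. We begin with a scalar inequality. Write $a(P)=\int_0^1e^{Ps}\,ds$.

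\begin{lemma}[Scalar bound]\label{lem:scalar}
Let $g,d\ge0$ be random variables on a finite probability space, and let $b>0$. Suppose that
\[
a(\Pr[\mathcal E])\,\E g\le b+\E[d\,\mathbf 1_{\mathcal E}]
\]
for every event $\mathcal E\subseteq\{g>0\}$. Then $\E\ln\big(1+\frac g{b+d}\big)<0.4997$.
\end{lemma}

\begin{proof}
We may assume $\E g=1$ by scaling. Put $c=0.85$. The function $a$ is convex, with $a(0.77)=1.5061\ldots$ and $a'(0.77)\in(0.848,0.849)$. Its tangent at $0.77$ shows that $a(P)\ge c(1+P)$ on $[0,1]$.

Let $\hat d=\min\{d,c\}$ when $g>0$, and $\hat d=c$ otherwise. Define $w\in[0,1]$ by $\E\hat d=c(1-w)$. The hypothesis for $\mathcal E=\{g>0,\ d<c\}$ gives $b\ge\hat b:=c(1+w)$. Replacing $(b,d)$ by $(\hat b,\hat d)$ can only increase the expectation to be bounded.

Jensen's inequality gives $\E\ln(\hat b+\hat d+g)\le\ln(2c+1)$. Concavity on $[0,c]$ gives $\E\ln(\hat b+\hat d)\ge w\ln\hat b+(1-w)\ln(\hat b+c)$. The expectation is therefore at most
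\[
\ln\frac{27}{17}-w\ln\frac{1+w}2-(1-w)\ln\Big(1+\frac w2\Big)
\le\ln\frac{27}{17}+\frac{w(1-w)(4-w+w^2)}{4(1+w)(4+w)}.
\]
Here we used $-\ln y\le\frac12(1/y-y)$ for $0<y\le1$, and $\ln(1+y)\ge2y/(2+y)$ for $y\ge0$. The last fraction is at most $0.037$, because
\[
0.148(1+w)(4+w)-w(1-w)(4-w+w^2)=(w^2-w+0.24)^2+(3.668w^2-2.78w+0.5344)
\]
and the final quadratic has negative discriminant. Since $\ln\frac{27}{17}<0.4627$, the lemma follows.
\end{proof}

\begin{lemma}[One head and the average tail]\label{lem:main}
Take $\theta=\theta^*$ in a quiet round. For every agent, $u_\emptyset(1)\ge\gamma\Lambda/3$ and
\[
\E_{C\sim\mu}\Big(\ln\frac{\widetilde V(C)}{u_{T(C)}(1)}\Big)^+\le0.4997+O(\gamma).
\]
\end{lemma}

\begin{proof}
If $\Lambda=0$, then $\widetilde V=\phi(T)\le u_T(1)$ by~\eqref{eq:adm}, and we are done. Assume $\Lambda>0$. By~\eqref{eq:test2}, \eqref{eq:capmass}, and~\eqref{eq:deriv},
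\[
u_\emptyset'(t)\ge\gamma\Lambda-u_\emptyset(1)-\Lambda\xi(t).
\]
Integration gives $2u_\emptyset(1)\ge(\gamma-\xi)\Lambda$, which proves the first claim.

Define
\[
d_T(t)=u_T(t)-u_\emptyset(t)\ge0,\qquad
g_C(t)=\big(\widetilde V(C)-u_{T(C)}(t)\big)^+,\qquad
G(t)=\E_\mu\, g_C(t).
\]
If $C'$ passes the tests for $S$, then~\eqref{eq:test1}, \eqref{eq:capmass}, and submodularity give
\[
\sum_{j\in R'}f_\theta(j\mid T,S)\ge\widetilde V(C')-f_\theta(T',S)-\big(f_\theta(T,S)-f_\theta(\emptyset,S)\big).
\]
Whether or not $C'$ passes, the left side is nonnegative and the right side is at most $\Lambda$. Average over $S$, and keep in~\eqref{eq:deriv} only those $C'$ with $g_{C'}(t)>0$. This yields
\begin{equation}\label{eq:growth}
u_T'(t)\ge G(t)-d_T(t)-\Lambda\xi(t)\qquad\text{for all }|T|\le K.
\end{equation}

Fix an event $\mathcal E\subseteq\{g_C(1)>0\}$ of probability $P$. Put $D(t)=\E[d_{T(C)}(t)\mathbf 1_{\mathcal E}]$, so that $\E[u_{T(C)}\mathbf 1_{\mathcal E}]=Pu_\emptyset+D$. Every $u_T$ is nondecreasing, and hence
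\begin{equation}\label{eq:gap}
G(t)\ge H-Pu_\emptyset(t)-D(t),\qquad\text{where }H=G(1)+Pu_\emptyset(1)+D(1).
\end{equation}
Let $h(t)=\int_0^te^{(1-P)s}\,ds$. Then $h'-h=1-Ph$, and $Ph\le Pe^{1-P}\le1$ on $[0,1]$. Consider
\[
z=u_\emptyset+hD=(1-Ph)\,u_\emptyset+h\,\E[u_{T(C)}\mathbf 1_{\mathcal E}].
\]
Both coefficients on the right are nonnegative. So~\eqref{eq:growth} and~\eqref{eq:gap} give
\[
z'\ge G+(h'-h)D-\Lambda\xi(t)\ge H-Pz-\Lambda\xi(t).
\]
Since $z(0)=0$, we obtain $e^Pz(1)\ge a(P)H-3\Lambda\xi$. Using $e^P-Pa(P)=1$, this becomes
\[
a(P)G(1)\le u_\emptyset(1)+3\Lambda\xi+\big(e^Ph(1)-a(P)\big)D(1).
\]
The coefficient of $D(1)$ equals $\int_0^1e^{Ps}(e^{1-s}-1)\,ds\le\int_0^1(e-e^s)\,ds=1$.

Lemma~\ref{lem:scalar} therefore applies with $g=g_C(1)$, $d=d_{T(C)}(1)$, and $b=u_\emptyset(1)+3\Lambda\xi$. The quantity we want is $\E\ln(1+g/(u_\emptyset(1)+d))$. It exceeds $\E\ln(1+g/(b+d))$ by at most $\ln(b/u_\emptyset(1))\le9\xi/\gamma$.
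\end{proof}

Most agents will receive almost $u_T(1)$. Since the logarithm is unbounded below, we also need to control the others.

\begin{lemma}[Very poor bundles are rare]\label{lem:tail}
In a quiet round, let $i$ be a uniformly random agent. For every power of two $\tau\le1$,
\[
\Pr[v_i(A_i)<\tau V_i]\le129\sqrt{\tau/\gamma}.
\]
\end{lemma}

\begin{proof}
Put $q=\sqrt{\tau/\gamma}$. We may assume $q<1/129$. The agent always receives her leader. By~\eqref{eq:adm}, the event can occur only if $\phi_j<\tau V_i$ for all $j\in O_i$, and this forces $\tau>1/m$. We consider only such candidates and omit the index $i$ on $V$, $T$, and $R$.

\textbf{Case 1: $\phi(T)\ge V/2$.} The variable $\phi(T\setminus Y)$ has mean at least $V/4$ and variance at most $\tau V^2$. By Chebyshev's inequality and~\eqref{eq:adm}, we have $v_i(A_i)\ge V/8\ge\tau V$ except with probability $64\tau$.

\textbf{Case 2: $\phi(R)>V/2$.} Call such a candidate \emph{fine} for the agent. Let $q(V)$ be the probability that $C'\sim\mu$ is fine and has $V'\ge V$. The probability that $C$ is fine and $q(V)<q$ is at most $q$. So assume $q(V)\ge q$.

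Use the cap $\theta=\tau V$. Every fine $C'$ with $V'\ge V$ has $\phi^\theta(R')\ge V/2$, as one sees by scaling its numbers by $V/V'$. If $u_\emptyset(\gamma)\le V/4$, then~\eqref{eq:test2} and~\eqref{eq:deriv} give
\[
u_\emptyset'(t)\ge qV/4-\xi(t)V/2\qquad(0\le t\le\gamma).
\]
Since $\xi\le\gamma q/4$, it follows that $u_\emptyset(\gamma)\ge\gamma qV/8$. This bound also holds if $u_\emptyset(\gamma)>V/4$. By Lemma~\ref{lem:round}(b), $f_\theta(\emptyset,S_i\cap Y)\ge\gamma qV/16$ except with probability $32\tau/(\gamma q)=32q$.

Let $X_i$ be the number of items in $S_i$ that are some agent's leader. The agent receives all other items of $S_i\cap Y$, so $v_i(A_i)\ge\gamma qV/16-\tau VX_i$. This is at least $\tau V$ unless $1+X_i>\gamma q/(16\tau)$. Since $\sum_iX_i\le n$, the latter event has probability at most $32q$.

The failure probabilities sum to at most $64\tau+65q\le129q$.
\end{proof}

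\begin{lemma}[A quiet round is good]\label{lem:quiet}
In a quiet round,
\[
\E\ln\NSW(A)\ge\E_\mu\ln\mathrm{val}(C)-0.4997-O\big(\sqrt\gamma\ln(1/\gamma)\big).
\]
\end{lemma}

\begin{proof}
Choose a uniformly random agent $i$, and use her cap $\theta=\theta^*$. Write $T=T_i$ and $u=u_T(1)>0$. Lemma~\ref{lem:main} gives $\theta\le3\gamma^3u/K$. Let $S$ be $S_i$ with all agents' heads removed. Each of the following statements fails with probability $O(\sqrt\gamma)$.
\begin{enumerate}
\item $\widetilde V\ge(1-\gamma)V_i$. Failure requires $K\phi_i^{(K)}>\gamma^5V_i$ or $\rho>\Lambda$. These events have probability at most $\gamma^5$ and $\gamma$, respectively.
\item $f_\theta(T,S_i)\ge(1-\gamma)u$. This is Lemma~\ref{lem:round}(b) with $t=1$, since $S_i$ is independent of $C$.
\item $f_\theta(T,S)\ge f_\theta(T,S_i)-\gamma u$. The heads contain at most $Kn$ items in total, so $|S_i\setminus S|\le K/\gamma$ for all but a $\gamma$ fraction of agents. Each removed item costs at most $\theta$.
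\item $f_\theta(T\setminus Y,S)\ge(1-\sqrt\gamma)f_\theta(T,S)$. By submodularity, the expected loss from removing $Y$ is at most $\gamma f_\theta(T,S)$. Apply Markov's inequality.
\end{enumerate}
Let $\mathcal B$ be the event that one of these statements fails, and put $Z=\ln(V_i/v_i(A_i))$. Outside $\mathcal B$, we have $v_i(A_i)\ge f_\theta(T\setminus Y,S)\ge(1-O(\sqrt\gamma))u$. Thus $Z\le(\ln(\widetilde V/u))^++O(\sqrt\gamma)$ there.

By Lemma~\ref{lem:tail}, $\Pr[Z>z]=O(e^{-z/2}/\sqrt\gamma)$ for $z\ge0$. Hence
\[
\E[Z^+\mathbf 1_{\mathcal B}]\le2\ln(1/\gamma)\Pr[\mathcal B]+\int_{2\ln(1/\gamma)}^\infty\Pr[Z>z]\,dz=O\big(\sqrt\gamma\ln(1/\gamma)\big).
\]
Now apply Lemma~\ref{lem:main}, noting that $\E Z=\E_\mu\ln\mathrm{val}(C)-\E\ln\NSW(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Consider the run with the integer $K$ from Lemma~\ref{lem:cand}. The candidate given by that lemma is never deleted. Let $W=\sum_C\mathrm{val}(C)^\beta$, summed over the current list. It starts at no more than $N_0(m\cdot\OPT)^\beta$ and never falls below $((1-\gamma)\OPT)^\beta$.

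Deleting $\mu$-mass $p$ lowers $\ln W$ by at least $p$. So the deleted masses sum to at most $\Gamma$. Their conditional expectations therefore have expected sum at most $\Gamma$. By Markov's inequality, some round is quiet with probability at least $1-\gamma$.

In every round, $\beta\,\E_\mu\ln\mathrm{val}(C)$ equals $\ln W$ minus the entropy of $\mu$, and the entropy is at most $\ln N_0$. Thus $\E_\mu\ln\mathrm{val}(C)\ge\ln((1-\gamma)\OPT)-\gamma$.

Whether a round is quiet is determined before it starts, so Lemma~\ref{lem:quiet} applies to the first quiet round. By Jensen's inequality, the output has expected Nash welfare at least
\[
\OPT\cdot\exp\big(-0.4997-O(\sqrt\gamma\ln(1/\gamma))\big).
\]
This exceeds $\OPT/\sqrt e$ when $\gamma$ is a sufficiently small constant.
\end{proof}

\section{Hardness Results}\label{sec:hard}

We now show that the factor $\frac{e}{e-1}=1.5819\ldots$ is unattainable with either weights or capacities.

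\begin{theorem}[Weights]\label{thm:weighted}
Every $1.587$-approximation algorithm for \WNSW{} makes $2^{\Omega(\sqrt m)}$ value queries in the worst case.
\end{theorem}

\begin{theorem}[Capacities]\label{thm:cap}
Every $(\frac{e}{e-1}+10^{-7})$-approximation algorithm for \CapNSW{} makes $2^{\Omega(m^{1/3})}$ value queries in the worst case.
\end{theorem}

Here is the idea. Small items are divided into \emph{regions}, each with one unit of usable supply and one \emph{buyer}. There are enough large items, called \emph{prizes}, to satisfy a $1-p$ fraction of the buyers. In a planted solution, each remaining buyer uses her region's whole supply. The supply freed by the prize winners goes to an \emph{auditor}. Every buyer and the auditor get value almost $1$.

An algorithm cannot find the planted sets, so $y$ units of supply are worth only about $1-e^{-y}$ to a buyer. The auditor's valuation also hides which regions are planted. As a result, she gets about $1-1/e$ if her share is spread evenly over all regions, and only about $1-e^{-(1-1/e)}$ if it is concentrated.

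This creates a dilemma. Spreading the auditor's share leaves each buyer $p$ units, which the prize winners waste. The buyers then lose the factor $(1-e^{-p})^{-p}$, which exceeds $\frac{e}{e-1}$ when $p$ is slightly below $1$. Avoiding the waste makes the auditor lose more than $\frac{e}{e-1}$. Weights or capacities are used to stop the auditor from simply taking the wasted supply as well.

\subsection{Hiding a set at two levels}

Fix $\delta=10^{-10}$. For an integer $L\ge2$ and $a,b\in[0,1]$, define
\[
\Psi_L(a,b)=
\begin{cases}
\Big(\dfrac{a+(L-1)b}L\Big)^L,& b-a\le\delta,\\[8pt]
\Big(a+\delta-\dfrac\delta L\Big)\Big(b-\dfrac\delta L\Big)^{L-1},& b-a\ge\delta.
\end{cases}
\]
For a finite set $E$, a subset $B\subseteq E$ of size $|E|/L$, and $z\in[0,1]^E$, put
\[
\Hide_B(z)=\Psi_L\Big(\avg_{j\in B}z_j,\ \avg_{j\in E\setminus B}z_j\Big).
\]
The \emph{plain version} of $\Hide_B(z)$ is $(\avg_jz_j)^L$, which does not depend on $B$. Call $U:2^M\to[0,1]$ a \emph{deficit function} if $U(\emptyset)=1$ and $1-U$ is monotone and submodular.

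\begin{lemma}[Hiding a set]\label{lem:hide}
\leavevmode
\begin{enumerate}
\item[(a)] If $(U_j)_{j\in E}$ are deficit functions, then so is $S\mapsto\Hide_B((U_j(S))_{j\in E})$.
\item[(b)] If $z_j\le a$ on $B$ and $z_j=1$ off $B$, then $\Hide_B(z)\le a+\delta$.
\item[(c)] For fixed $z$ and uniformly random $B$, $\Hide_B(z)$ equals its plain version except with probability $\exp(-\delta^2|B|/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the line $b-a=\delta$, both formulas for $\Psi_L$ have value $(b-\delta/L)^L$ and gradient $(b-\delta/L)^{L-1}(1,L-1)$. On each side, the gradient is nonnegative and nondecreasing in both coordinates. The same is therefore true on the whole square. Also, $\Psi_L\ge0$ and $\Psi_L(1,1)=1$.

For (a), let $\pi(S)$ be the pair of averages fed to $\Psi_L$. Both of its coordinates are deficit functions. Take $S\subseteq S'$ and an item $g\notin S'$. Put $d=\pi(S)-\pi(S+g)$ and $d'=\pi(S')-\pi(S'+g)$. Then $d\ge d'\ge0$, and $\pi(S)-sd\ge\pi(S')-sd'$ for $s\in[0,1]$. Hence
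\[
\int_0^1\nabla\Psi_L(\pi(S)-sd)\cdot d\,ds\ \ge\ \int_0^1\nabla\Psi_L(\pi(S')-sd')\cdot d'\,ds\ \ge\ 0.
\]
These integrals are the decreases in $\Psi_L\circ\pi$ caused by adding $g$ to $S$ and to $S'$. This proves (a).

Part (b) follows from $\Psi_L(a,1)\le a+\delta$. For (c), the two versions can differ only if $\avg_Bz<\avg_Ez-\delta/2$. Apply Hoeffding's inequality for sampling without replacement~\cite{H63}.
\end{proof}

For a pool of items $P$ and a \emph{secret} $O\subseteq P$ such that $|P|/|O|\ge2$ is an integer, let
\[
U_{P,O}(S)=\Hide_O\big((\mathbf 1[j\notin S])_{j\in P}\big).
\]
This is a deficit function. Its plain version is $(1-|S\cap P|/|P|)^{|P|/|O|}$. We use it to define two kinds of agents.

\paragraph{Buyers.}
A buyer has a pool $P$ and a secret $O$. Her value for $S$ is $1$ if $S$ contains a prize, and $1-U_{P,O}(S)$ otherwise. This valuation is submodular, since it equals $\min\{1,\ 1-U_{P,O}(S)+\text{number of prizes in }S\}$. Her value for $O$ is at least $1-\delta$.

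\paragraph{Auditors.}
An auditor has disjoint pools $Q_1,\dots,Q_r$, secrets $O'_i\subseteq Q_i$, and an \emph{outer secret} $B\subseteq[r]$. Her valuation is
\[
S\longmapsto1-\Hide_B\big((U_{Q_i,O'_i}(S))_{i\in[r]}\big).
\]
By Lemma~\ref{lem:hide}, it is monotone and submodular, and her value for $\bigcup_{i\in B}O'_i$ is at least $1-2\delta$.

\medskip
We call an instance built from these agents, and possibly others with fixed valuations, \emph{planted}. Replacing every $\Hide$ by its plain version gives the \emph{plain instance}, which does not depend on the secrets.

\begin{lemma}[Indistinguishability]\label{lem:indist}
Suppose each secret is uniformly distributed among sets of its size, and that this size is $\Omega(r)$. The secrets need not be independent. Suppose also that $n=\mathrm{poly}(r)$, and that every planted optimum is at least $\alpha'$ times the plain optimum. For constants $\alpha<\alpha'$, every $\alpha$-approximation makes $2^{\Omega(r)}$ queries.
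\end{lemma}

\begin{proof}
Fix an agent and a set $S$. Apply Lemma~\ref{lem:hide}(c) to each of her pools. For an auditor, also apply it to the outer secret and the fixed vector of plain inner values. By a union bound, the planted and plain values of $S$ differ with probability $2^{-\Omega(r)}$.

Fix the algorithm's random bits and run it on the plain instance. Consider its $q$ queries and its $n$ output bundles. Except with probability $(q+n)2^{-\Omega(r)}$, all of them have the same values in the planted instance. In that case the algorithm behaves identically there, and its welfare is at most the plain optimum. So its expected fraction of the planted optimum is at most $1/\alpha'+(q+n)2^{-\Omega(r)}$.
\end{proof}

\subsection{Weights}

The proof of Theorem~\ref{thm:weighted} uses the following quantitative form of the dilemma.

\begin{lemma}\label{lem:numeric}
Let $I\subseteq[r]$ have size $7r/8$, and let $\sigma\in[0,1]^r$. Then
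\[
J:=\frac1r\sum_{i\in I}\ln(1-e^{\sigma_i-1})
+\ln\Big(1-\big(\avg_ie^{-\sigma_i}\big)^8\Big)
-4\Big(\avg_i\sigma_i-\frac18\Big)\le-0.9243.
\]
\end{lemma}

\begin{proof}
Put $\lambda=5.225$. The following three functions are concave on $[0,1)$, and satisfy
\begin{align*}
F_1(z)&=\ln(1-z^8)+\lambda z\le4.1525,\\
F_2(s)&=\ln(1-e^{s-1})-\lambda e^{-s}-4s\le-5.6494,\\
F_3(s)&=-\lambda e^{-s}-4s\le-5.0686.
\end{align*}
For $F_1$, we have $F_1'(0.88)>0$, $-0.003<F_1'(0.8818)<0$, and $F_1(0.8818)<4.1524$. For $F_2$, we have $F_2(0.107)<-5.64945$, $|F_2'(0.107)|<0.002$, and $F_2''<-1$. The maximum of $F_3$ is $-4-4\ln(\lambda/4)$.

Adding and subtracting $\lambda\avg_ie^{-\sigma_i}$ now gives
\[
J\le4.1525-\tfrac78\cdot5.6494-\tfrac18\cdot5.0686+\tfrac12=-0.9243.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $r$ be a multiple of $8$, and let $k$ be a positive integer. Set
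\[
D=2^{17},\qquad\omega=10^{-4},\qquad H=\lceil e^{4(2D-1)/\omega}\rceil,\qquad\Phi=\frac{\omega\ln H}{2D-1}\in[4,4+10^{-5}].
\]
There are $r/8$ prizes. Each region $i\in[r]$ consists of two pools $P_i$ and $Q_i$, of $Dk$ items each. The agents are as follows.
\begin{itemize}
\item Each region $i$ has one buyer of weight $1/r$. Her pool is $P_i$, and her secret $O_i$ has size $k$.
\item There is one auditor of weight $1$. Her pools are $Q_1,\dots,Q_r$, with secrets $O_i'$ of size $k$. Her outer secret $B$ has size $r/8$.
\item Each region $i$ has $(2D-1)k$ \emph{guards}. A guard has value $H$ if she receives an item of $Q_i$. Otherwise she has value $1$ if she receives an item of $P_i$, and $0$ if not. This is a unit-demand valuation. All guards have the same weight, and their total weight is $\omega$.
\end{itemize}
Write $\mathcal L(A)=(2+\omega)\ln\NSW(A)$ for the weighted sum of log-utilities.

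\emph{The planted instance.} For $i\in B$, give buyer $i$ a prize and give $O_i'$ to the auditor. For $i\notin B$, give $O_i$ to buyer $i$. Each region has exactly one item left per guard, and we give each guard one. Then
\begin{equation}\label{eq:yes}
\mathcal L\ge\ln(1-\delta)+\ln(1-2\delta)+\Phi\big(D-\tfrac18\big)\ge\Phi\big(D-\tfrac18\big)-4\delta.
\end{equation}

\emph{The plain instance.} Consider any allocation of positive Nash welfare. Suppose buyer $i$ receives $y_ik$ items of $P_i$ and the auditor receives $\sigma_ik$ items of $Q_i$. Every guard needs an item from her region, so $y_i+\sigma_i\le1$. At most $(D-\sigma_i)k$ guards of region $i$ have value $H$. The guards therefore contribute at most $\Phi(D-\avg_i\sigma_i)$ to $\mathcal L$.

Put $\kappa=D/(D-1)$. For $s,z\in[0,1]$, we have $(1-s/D)^D\ge e^{-\kappa s}$ and $1-z^\kappa\le\kappa(1-z)$. Choose a set $I$ of exactly $7r/8$ buyers without a prize. Each $i\in I$ has value
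\[
1-(1-y_i/D)^D\le\kappa(1-e^{\sigma_i-1}),
\]
and the other buyers have value at most $1$. By convexity of $z^\kappa$, the auditor has value
\[
1-\Big(\avg_i(1-\sigma_i/D)^D\Big)^8
\le1-\Big(\avg_ie^{-\sigma_i}\Big)^{8\kappa}
\le\kappa\Big(1-\big(\avg_ie^{-\sigma_i}\big)^8\Big).
\]
Lemma~\ref{lem:numeric} gives
\begin{equation}\label{eq:no}
\mathcal L\le\Phi\big(D-\tfrac18\big)+J+2\ln\kappa+10^{-5}\le\Phi\big(D-\tfrac18\big)-0.92427.
\end{equation}

By~\eqref{eq:yes} and~\eqref{eq:no}, for all $r$, $k$, and choices of secrets, the ratio of the two optima is at least $\exp(0.9242/2.0001)>1.5873$. Take $k=r$, so that $m=\Theta(r^2)$. Choose the secrets uniformly and apply Lemma~\ref{lem:indist}.
\end{proof}

\subsection{Capacities}

With equal weights, guards would dominate the objective. We replace them by many auditors, each of whom loses a factor of $\frac{e}{e-1}-o(1)$ or more.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
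Let $r$ be a multiple of $3$, and put $k=1600r^2$. There are $r/3$ prizes. Region $i$ is a single pool $P_i$ of $16k$ items, so $m=\Theta(r^3)$. The agents are as follows.
\begin{itemize}
\item Each region $i$ has one buyer, with pool $P_i$, a secret $O_i$ of size $k$, and capacity $m$.
\item There are $Wr$ auditors, where $W=46\cdot1600=73600$. Each has pools $P_1,\dots,P_r$, inner secrets of size $r$, an outer secret of size $r/3$, and capacity $r^2/3$.
\end{itemize}

\emph{The planted instance.} Divide the auditors into three groups, of sizes $16k/r$, $15k/r$, and $15k/r$. Choose a uniformly random partition of $[r]$ into equal parts $B_1,B_2,B_3$. The outer secret of group $\ell$ is $B_\ell$. Choose each $O_i$ uniformly.

For $i\in B_1$, partition $P_i$ uniformly into the inner secrets of group~$1$. For $i\in B_\ell$ with $\ell\in\{2,3\}$, partition $P_i\setminus O_i$ uniformly into the inner secrets of group~$\ell$. Choose all other inner secrets uniformly. Each secret, taken alone, is uniformly distributed.

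Give prizes to the buyers in $B_1$, and give the other buyers their secrets. Give each auditor her inner secrets in the regions of her outer secret. This is a feasible allocation in which every agent has value at least $1-2\delta$.

\emph{The plain instance.} Put $\ell_0=\ln\frac{e}{e-1}=0.458675\ldots$, and consider any allocation of positive Nash welfare. Suppose buyer $i$ receives $y_ik$ items of $P_i$, and auditor $t$ receives $\sigma_{ti}r$ of them. The capacity of auditor $t$ says that $\avg_i\sigma_{ti}\le1/3$.

Let $D=16k/r$. Auditor $t$ has value $1-z_t^3$, where
\[
z_t=\avg_i(1-\sigma_{ti}/D)^D\ge\avg_ie^{-\sigma_{ti}}-1/D.
\]
Here we used the standard bound $e^{-s}-(1-s/D)^D\le s^2e^{-s}/D\le1/D$ for $0\le s\le D$. Put $\Delta_{ti}=1/3-\sigma_{ti}$, so that $\avg_i\Delta_{ti}\ge0$. The tangent to the concave function $\ln(1-z^3)$ at $z=e^{-1/3}$ gives
\begin{align}
\ln(1-z_t^3)&\le-\ell_0-\frac3{e-1}\avg_i\big(e^{\Delta_{ti}}-1\big)+O(1/r)\notag\\
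&\le-\ell_0-\frac3{2(e-1)}\avg_i\big(\Delta_{ti}^+\big)^2+O(1/r).\label{eq:auditor}
\end{align}
The second step uses $e^\Delta-1\ge\Delta+(\Delta^+)^2/2$ and the capacity constraint.

The supply of region $i$ gives $\avg_t\sigma_{ti}\le(16-y_i)/46$. Equivalently, $\avg_t\Delta_{ti}\ge(y_i-2/3)/46$. Put $s_i=(y_i-2/3)^+$. Summing~\eqref{eq:auditor} over the auditors and applying Jensen's inequality in each region, we get
\[
\sum_t\ln(1-z_t^3)\le-Wr\ell_0-30\sum_is_i^2+O(1),
\]
because $3W/(2(e-1)46^2)>30$.

A buyer without a prize has log-utility $h(y_i)$, where $h(y)=\ln(1-(1-y/16)^{16})$. This function is concave and increasing, with $h(2/3)<-0.7054$ and $h'(2/3)<1.07$. Hence
\[
h(y_i)-30s_i^2\le-0.7054+1.07s_i-30s_i^2\le-0.6958.
\]
At least $2r/3$ buyers have no prize, and the others have log-utility at most $0$. Therefore
\[
\ln\NSW\le-\frac{W\ell_0+\frac23\cdot0.6958}{W+1}+O(1/r)\le-\ell_0-7\cdot10^{-8}+O(1/r).
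\]
For large $r$, the ratio of the planted and plain optima is at least
\[
\frac{e}{e-1}\exp(6.9\cdot10^{-8})>\frac{e}{e-1}+1.09\cdot10^{-7}.
\]
Lemma~\ref{lem:indist} completes the proof.
\end{proof}

\subsection{Explicitly given valuations}

Finally, we apply the method of~\cite{DV} to the weighted construction.

\begin{corollary}\label{cor:np}
Unless $\mathsf{NP}=\mathsf{RP}$, \WNSW{} has no polynomial-time $1.587$-approximation when the valuations are given by Boolean circuits promised to compute monotone submodular functions.
\end{corollary}

\begin{proof}
We use the following consequence of~\cite{GS}. For every fixed prime power $q$ and $\eps>0$, there are codes $\{0,1\}^\ell\to\mathbb F_q^{k}$, with $k=\mathrm{poly}(\ell)$, that can be encoded and list-decoded in polynomial time. The decoder returns all messages whose codewords agree with a given word in at least $(1/q+\eps)k$ positions. Take $\eps=\delta/(4q)$. A codeword $c$ defines the secret $\{(j,c_j):j\in[k]\}$ in $[k]\times\mathbb F_q$.

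Given a rational $z\in[0,1]^{[k]\times\mathbb F_q}$, we can list in polynomial time a set containing every message for whose secret $\Hide(z)$ differs from its plain version. To see this, round $z$ down to multiples of $\delta/8$, obtaining $\hat z$. Such a message satisfies $\avg_j\hat z(j,c_j)\le\avg\hat z-\delta/4$. Form a random word whose $j$th symbol is $s$ with probability
\[
\frac1q\Big(1+\avg_{s'}\hat z(j,s')-\hat z(j,s)\Big),
\]
using the same random symbol for equal rows of $\hat z$. Its expected agreement with $c$ is at least $(1/q+\eps)k$. There are only constantly many distinct rows, hence constantly many possible words. We decode all of them.

Now take a Boolean formula on $\ell$ variables with at most one satisfying assignment. In the construction for Theorem~\ref{thm:weighted}, derive every secret from that assignment. Use a code with $q=8$ for the outer secret and a code with $q=2^{17}$ for the other secrets. The code lengths determine $r$ and $k$.

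To evaluate a valuation on $S$, decode the vector for each pool and the vector of plain inner values. If some decoded message satisfies the formula, use it to compute the planted value. Otherwise return the plain value. This polynomial-time procedure can be written as a circuit. It computes the planted instance if the formula is satisfiable, and the plain instance if it is not.

By~\eqref{eq:yes} and~\eqref{eq:no}, a $1.587$-approximation distinguishes these cases. The Valiant--Vazirani theorem~\cite{VV} then gives $\mathsf{NP}=\mathsf{RP}$.
\end{proof}

\section{Concluding Remarks}

With either weights or capacities, submodular Nash welfare is strictly harder to approximate than utilitarian welfare. For equal weights, the cost in the value-query model is small: the threshold is at most $\sqrt e$.

Three questions remain. First, is $\frac{e}{e-1}$ attainable with neither weights nor capacities? Both of our constructions need one of these features to limit the auditors' total consumption. Second, can a factor close to $\sqrt e$ be achieved in polynomial time? Our algorithm samples from an exponentially long list of candidates, and its query bound is a polynomial of very large degree. Third, does the query upper bound extend to arbitrary weights? Lemmas~\ref{lem:tail} and~\ref{lem:quiet} use equal weights to show that the heads displace little of the other agents' value.

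\end{document}
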